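\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\Gamma}
\newcommand{\pfl}{\mathsf{pfl}}
\newcommand{\npfl}{\mathsf{npfl}}
\newcommand{\clq}{\mathsf{clq}}
\newcommand{\chr}{\mathsf{chr}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Normal poly-free length and chromatic number]
{Normal poly-free length and chromatic number for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a right-angled Artin group $A\Gamma$ is normally poly-free if
and only if $\Gamma$ has finite chromatic number. If $A\Gamma$ has a normal
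poly-free tower of length $N$, then $\Gamma$ can be colored with
$1!+2!+\dots+N!$ colors, and this is optimal for every $N$. More precisely,
we determine all triples that occur as clique number, normal poly-free length
and chromatic number. Our examples also show that the poly-free length is not
bounded in terms of the clique number, and that for chromatic number $k$ it
can be as small as $(1+o(1))\log k/\log\log k$. The main tool is a chordality
theorem for the nilpotent subgroups of a free-by-nilpotent group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{poly-free tower} of length $N$ in a group $G$ is a chain
\[ 1=G_0\trianglelefteq G_1\trianglelefteq\cdots\trianglelefteq G_N=G \]
whose successive quotients are free. The tower is \emph{normal} if each $G_i$
is normal in $G$. A group with such a tower is called \emph{poly-free},
respectively \emph{normally poly-free}, and we write $\pfl(G)$, respectively
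$\npfl(G)$, for the least possible length. Both notions have been studied for
Artin groups in connection with a question of Bestvina \cite{Bes}; see
\cite{Wu}.

The right-angled Artin group $A\g$ of a graph $\g$ is generated by the
vertices, subject to the relations that adjacent vertices commute. Howie
\cite{How} bounded $\pfl(A\g)$ by the number of vertices. Hermiller and
\v{S}uni\'c \cite[Theorem A]{HS} replaced this by the chromatic number
$\chr(\g)$, and gave the clique number $\clq(\g)$ as a lower bound. Their tower
is normal, as it consists of the kernels of the retractions that delete the
color classes one after another. So their theorem gives
\begin{equation}\label{eq:HS}
\clq(\g)\le\pfl(A\g)\le\npfl(A\g)\le\chr(\g).
\end{equation}
They also characterized the graphs with $\pfl(A\g)=2$, and deduced that these
are $3$-colorable. Their results were later extended to graph products
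\cite{HR,LP,HWY}. To our knowledge the bounds in \eqref{eq:HS} have not been
improved, and no converse was known for length greater than two.

We prove a converse for normal towers of every length, and show that it is
exact. Put
\[ \kappa(N,\omega):=\sum_{j=1}^N (j-1)!\,\min\{j,\omega\}. \]

\begin{mainthm}\label{thm:A}
Let $\g$ be a nonempty graph, finite or infinite. The group $A\g$ is normally
poly-free if and only if $\chr(\g)$ is finite. In that case, with
$\omega=\clq(\g)$ and $N=\npfl(A\g)$,
\[ \omega\le N\le\chr(\g)\le\kappa(N,\omega)\le 1!+2!+\dots+N!. \]
\end{mainthm}

There are no other relations among these three numbers. (If $\omega=1$, all
three equal $1$.)

\begin{mainthm}\label{thm:B}
For all integers with $2\le\omega\le N\le k\le\kappa(N,\omega)$ there is a
finite graph $\g$ such that
\[ \clq(\g)=\omega,\qquad \pfl(A\g)=\npfl(A\g)=N,\qquad \chr(\g)=k. \]
\end{mainthm}

For $N=1,\dots,5$ the largest chromatic numbers are thus $1,3,9,33,153$, and
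for triangle-free graphs they are $1,3,7,19,67$. The least value of
$\npfl(A\g)$ among graphs of chromatic number $k$ is the least $N$ with
$1!+\dots+N!\ge k$, which is $(1+o(1))\log k/\log\log k$. Normal towers
restrict to subgroups, so Theorem~\ref{thm:A} also bounds the chromatic number
of every right-angled Artin subgroup of a normally poly-free group. Kim and
Koberda \cite{KK} found an obstruction of this kind for mapping class groups.

For towers that need not be normal, Theorem~\ref{thm:B} shows that $\pfl(A\g)$
can be arbitrarily far from either end of \eqref{eq:HS}.
Proposition~\ref{propn:squares} gives a new lower bound for $\pfl(A\g)$, which
equals $\chr(\g)$ whenever each vertex has a twin. However, we do not know
whether Theorem~\ref{thm:A} remains true with $\pfl$ in place of $\npfl$, or
even whether $\chr(\g)$ is finite whenever $A\g$ is poly-free. Our proof uses
normality in an essential way.

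Call a finite family $S$ of elements of a group \emph{small} if
$\langle v^n : v\in S\rangle$ is nilpotent for some $n\ge1$.
Theorem~\ref{thm:A} rests on the following result, in which the free group may
have infinite rank.

\begin{mainthm}\label{thm:C}
Let $G$ have a free normal subgroup with nilpotent quotient, and let $V$ be a
finite family of elements of $G$. Then the small subsets of $V$ are the cliques
of a chordal graph on $V$.
\end{mainthm}

This extends the theorem of Servatius, Droms and Servatius \cite{SDS} that
$\g$ is chordal if the commutator subgroup of $A\g$ is free. Our proof combines
the geometry of trees with Leibman's nilpotent Szemer\'edi theorem \cite{Lei}.

\subsection*{Organization}
Section~\ref{sec:background} collects the facts we need about trees and
nilpotent groups. Theorem~\ref{thm:C} is proved in Section~\ref{sec:chordal},
and Theorem~\ref{thm:A} is deduced from it in Section~\ref{sec:upper}.
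Section~\ref{sec:squares} contains the lower bound for arbitrary towers. In
Section~\ref{sec:sharp} we construct the extremal graphs and their towers,
proving Theorem~\ref{thm:B}.

\section{Background}\label{sec:background}

\subsection{Graphs}
Graphs have no loops or multiple edges. A vertex is \emph{simplicial} if its
neighbors form a clique. A finite graph is \emph{chordal} if each nonempty
induced subgraph has a simplicial vertex. By Dirac \cite{Dir}, this is
equivalent to having no induced cycle of length at least four. Removing
simplicial vertices one at a time shows that $\chr=\clq$ for chordal graphs.

An induced subgraph of $\g$ generates its own right-angled Artin group inside
$A\g$. In particular an independent set $S$ generates a free group $F(S)$, and
the small sets of vertices in $A\g$ are exactly the cliques.

\subsection{Groups acting on trees}
We use Bass--Serre theory \cite{Ser} freely. Actions are without inversions.

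\begin{lem}\label{lem:tree}
Let $K$ act on a tree $T$ with trivial edge stabilizers and free vertex
stabilizers.
\begin{enumerate}
\item $K$ is free.
\item Let $K'\le K$ act freely on an invariant subtree $T'$. If edges of $T'$
in the same $K$-orbit are always in the same $K'$-orbit, then $K'$ is a free
factor of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariantly replace each vertex $x$ by a tree $T_x$ on which its stabilizer
acts freely. The ends of one edge from each orbit may be attached wherever we
like. The result is a tree $\widehat T$ with a free $K$-action, proving (1).

For (2), choose vertices $y_x\in T_x$ for $x\in T'$, equivariantly under $K'$,
and attach the edges of $T'$ at these vertices. This is consistent, because an
element of $K$ taking one edge of $T'$ to another lies in $K'$. We obtain a map
of graphs $T'/K'\to\widehat T/K$ that is injective on edges. It is an
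identification of vertices followed by an inclusion, and both operations embed
the fundamental group as a free factor.
\end{proof}

Part (1) gives the following standard criterion (compare
\cite[Lemma 2.6]{Wu}).
\begin{itemize}
\item[$(*)$] A homomorphism defined on the fundamental group of a tree of
groups has free kernel if it is injective on each edge group and has free
kernel on each vertex group.
\end{itemize}
Applying $(*)$ to the maps
$G/G_{i-1}*G'/G'_{i-1}\to G/G_i*G'/G'_i$ shows that
\begin{equation}\label{eq:freeprod}
\npfl(G*G')\le\max\{\npfl(G),\npfl(G')\}.
\end{equation}
Also, a tree of free groups has free fundamental group if each edge group is a
free factor of both adjacent vertex groups. Indeed, after choosing a root, each
further vertex only adds a free factor.

\subsection{Nilpotent groups}
In a finitely generated nilpotent group, a subgroup containing a positive power
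of each generator has finite index. A subgroup has finite index if and only if
it has the same Hirsch length. Nilpotent subgroups of free groups are cyclic,
so a nilpotent subgroup of a group with a poly-free tower of length $n$ has
Hirsch length at most $n$.

Let $Q$ be the free nilpotent group of class $c$ on a finite set $V$, and let
$\B_R$ be its ball of radius $R$. Its basic commutators $z_1,\dots,z_m$, listed
by nondecreasing weights $w_1,\dots,w_m$, give a central series
$Q_j=\langle z_j,\dots,z_m\rangle$ with infinite cyclic quotients. By the
Bass--Guivarc'h formula \cite{Bas,Gui}, $|\B_R|$ lies between two positive
multiples of $R^{d(V)}$, where $d(V)=\sum_j w_j$.

For $M\subseteq V$, the subgroup $Q_M=\langle M\rangle$ is free nilpotent on
$M$ and is a retract of $Q$. Hence there is a constant $C$ such that, for
$R\ge1$,
\begin{equation}\label{eq:growth}
|\B_{2R}|\le C|\B_R|
\quad\text{and}\quad
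|\B_R\cap xQ_M|\le CR^{d(M)}\ \text{ for all }x\in Q.
\end{equation}
For $t\ge1$, let $\sigma_t$ be the endomorphism of a free nilpotent group that
raises each generator to the power $t$. It is injective, since it multiplies
the $w$-th lower central quotient by $t^w$.

We use the following case of Leibman's theorem \cite{Lei}; see also
\cite[Theorem 1.1]{ZK}.

\begin{thm}[Leibman]\label{thm:leibman}
Let a finitely generated free nilpotent group $\NN$ act on the right on a
probability space, preserving the measure. Let $W\subseteq\NN$ be finite and
let $E$ have positive measure. Then for some $t\ge1$ the set
$\{x : x\sigma_t(W)\subseteq E\}$ has positive measure.
\end{thm}

The usual correspondence and averaging arguments turn this into a finite
statement.

\begin{lem}\label{lem:recur}
Let $\NN$ be free nilpotent on $y_1,\dots,y_k$, let $W\subseteq\NN$ be a finite
set containing $1$, and let $\delta>0$. There are $\varepsilon>0$ and $t_0$
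with the following property. Suppose that $U\subseteq\B_R$ has
$|U|\ge\delta|\B_R|$, and that $\theta:\NN\to Q$ is a homomorphism with each
$\theta(y_i)$ of length at most $\varepsilon R$. Then for some $1\le t\le t_0$
there are at least $\varepsilon|\B_R|$ elements $x$ with
$x\,\theta(\sigma_t(W))\subseteq U$.
\end{lem}

\begin{proof}
Put $\delta'=\delta/2C$. We first find $t_0$ and a finite nonempty set
$\Phi\subseteq\NN$ such that each $A\subseteq\Phi$ of density at least
$\delta'$ contains a set $x\sigma_t(W)$ with $t\le t_0$. If there were none, we
could choose subsets $A_n$ of density at least $\delta'$ in a right F\o lner
sequence $\Phi_n$, containing no such set with $t\le n$. Let $\NN$ act on its
compact space of subsets by $A\cdot x=x^{-1}A$. A weak limit of the uniform
measures on the families $(A_n\cdot x)_{x\in\Phi_n}$ is invariant, and gives
$\{A:1\in A\}$ measure at least $\delta'$. By Theorem~\ref{thm:leibman} the
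clopen set $\{A:\sigma_t(W)\subseteq A\}$ has positive measure for some $t$.
This contradicts the choice of $A_n$ for large $n$.

If $\varepsilon$ is small enough, then $\theta(\Phi)\subseteq\B_R$. For
$z\in\B_{2R}$ put $A_z=\{\varphi\in\Phi:z\theta(\varphi)\in U\}$. Then
\[ \sum_z|A_z|=|\Phi||U|\ge2\delta'|\Phi||\B_{2R}|, \]
so $A_z$ has density at least $\delta'$ for at least $\delta'|\B_{2R}|$
elements $z$. Each of these sets contains some $\varphi\sigma_t(W)$ with
$\varphi\in\Phi$ and $t\le t_0$. One pair $(\varphi,t)$ occurs for at least
$\delta'|\B_{2R}|/(|\Phi|t_0)$ of them, and we take $x=z\theta(\varphi)$.
\end{proof}

\section{Free-by-nilpotent groups and chordal graphs}\label{sec:chordal}

Subsets of small sets are small, and smallness is unchanged when elements are
replaced by positive powers. We prove the following stronger form of
Theorem~\ref{thm:C}.

\begin{propn}\label{propn:simplicial}
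Let $G$ and $V$ be as in Theorem~\ref{thm:C}, and let $S$ be a small proper
subset of $V$. Then some element of $V-S$ lies in only one maximal small subset
of $V$.
\end{propn}

We begin with some reductions. After passing to powers, we may assume that each
small set generates a nilpotent group. We may also assume that $V$ generates
$G$. Choose $c\ge1$ bounding the classes of these nilpotent groups and of the
given nilpotent quotient, and let $Q$ be free nilpotent of class $c$ on $V$.
Replace each $v$ by $(v,v)\in G\times Q$, and $G$ by the group that these pairs
generate. The small sets do not change, and we now have an exact sequence
\[ 1\to F\to G\overset{\pi}{\to}Q\to1 \]
with $F$ free. If $M$ is small, then $\langle M\rangle$ has class at most $c$,
so $\pi$ maps it isomorphically onto $Q_M$.

Let $T$ be a tree on which $F$ acts freely on the left. A \emph{section} over
$U\subseteq Q$ is a map $P$ from $\pi^{-1}(U)$ to the vertices of $T$ with
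$P(fg)=fP(g)$ for $f\in F$. It is \emph{$M$-invariant} if $P(gv^a)=P(g)$
whenever $v\in M$, $a\in\Z$, and both $g$ and $gv^a$ lie in $\pi^{-1}(U)$. If
$M$ is small, then $F$ acts freely on $G/\langle M\rangle$, because $F$ is
normal and $F\cap\langle M\rangle=1$. So there is an $M$-invariant section over
all of $Q$.

A \emph{large set} is a sequence of subsets $U_R\subseteq\B_R$, with $R$
ranging over an infinite set of positive integers, such that $|U_R|/|\B_R|$ is
bounded away from zero. We suppress the index $R$. A section over a large set
means a section over each term, and a large subset is allowed to use fewer
indices. If a large set is divided into a fixed finite number of parts, one
part contains a large subset.

The \emph{$M$-components} of $U\subseteq Q$ are the classes of the equivalence
relation on $U$ generated by $x\sim xv^a$, where $v\in M$ and $x,xv^a\in U$.

\begin{lem}\label{lem:component}
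Let $\emptyset\ne M\subseteq V$, $d=d(M)$ and $\delta>0$. There is $\eta>0$
such that, for all large $R$, each $U\subseteq\B_R$ with $|U|\ge\delta|\B_R|$
has an $M$-component with at least $\eta R^d$ elements.
\end{lem}

\begin{proof}
We claim that there is a sequence $u_1,\dots,u_k$ in $M$ such that, for each
integer $s\ge2$, the set
\[ \Pi_s=\{u_1^{a_1}\cdots u_k^{a_k} : |a_i|\le s\} \]
has at least $s^d$ elements. Let $z_j$ be a basic commutator of $Q_M$, of
weight $w_j$. If its $w_j$ entries are raised to powers $n_1,\dots,n_{w_j}$,
the result is congruent to $z_j^{n_1\cdots n_{w_j}}$ modulo commutators of
greater weight. Expand an integer $0\le e<s^{w_j}$ in base $s$. We obtain a
product $\zeta_j(e)$ of $w_j$ such commutators, with exponents in $[0,s]$, that
is congruent to $z_j^e$. The products $\zeta_1(e_1)\zeta_2(e_2)\cdots$ are
pairwise distinct, as one sees by descending the central series. There are
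$s^d$ of them, and all are spelled by powers of one fixed sequence of letters.
This proves the claim.

Apply Lemma~\ref{lem:recur} with $\NN$ of class $c$ and
$W=\{y_1\cdots y_i:0\le i\le k\}$, and put $s=\lfloor\varepsilon R\rfloor$. For
$q=u_1^{a_1}\cdots u_k^{a_k}\in\Pi_s$ take $\theta(y_i)=u_i^{a_i}$. We find
$t\le t_0$ such that $x$ and $x\sigma_t(q)$ lie in the same $M$-component of
$U$ for at least $\varepsilon|\B_R|$ elements $x$. One value of $t$ serves for
at least $s^d/t_0$ elements $q$, and then one $x\in\B_R$ serves for at least
$\varepsilon s^d/t_0$ of these. Since $\sigma_t$ is injective, the component of
$x$ has at least that many elements.
\end{proof}

The next lemma produces new invariant sections.

\begin{lem}\label{lem:push}
Let $M$ be small and nonempty, and let $U$ be large. Suppose that finite
nonempty subtrees $H(g)\subseteq T$ are given for $g\in\pi^{-1}(U)$, with
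$H(fg)=fH(g)$ for $f\in F$. Suppose also that $H(g)$ meets $H(gv^a)$ whenever
$v\in M$ and both are defined. Then over some large subset of $U$ there is an
$M$-invariant section $P$ with $P(g)\in H(g)$ for all $g$.
\end{lem}

\begin{proof}
We use a standard separator argument. Given a family of $n$ finite subtrees and
$\tau>0$, one can delete at most $n/\tau$ vertices of $T$ so that each
remaining component contains fewer than $\tau$ members of the family. To see
this, root $T$ and take a deepest vertex whose branch contains at least $\tau$
members. Delete that vertex, set aside its branch and all members meeting the
branch, and repeat.

Let $|U|\ge\delta|\B_R|$, and take $\eta$ from Lemma~\ref{lem:component} for
$\delta/2$. Lift each coset $O=xQ_M$ bijectively to a coset
$g\langle M\rangle$, and write $\tilde x$ for the lift of $x$. For each $O$
choose a vertex $p_O$ lying in $H(\tilde x)$ for as many $x\in U\cap O$ as
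possible. Let $U'$ be the set of all $x\in U$ with $p_{xQ_M}\in H(\tilde x)$.
Then $P(f\tilde x):=fp_{xQ_M}$ is a section over $U'$ of the required kind. It
remains to show that $U'$ is large.

For each $O$, apply the separator argument to the subtrees $H(\tilde x)$,
$x\in U\cap O$, with $\tau=\eta R^{d(M)}$. By \eqref{eq:growth} at most
$C/\eta$ vertices are deleted. Remove from $U$ each $x$ whose subtree contains
one of the vertices deleted for its coset. By the choice of $p_O$, this removes
at most $(C/\eta)|U'|$ elements in all. In what is left, the subtrees belonging
to one $M$-component have connected union, so each $M$-component has fewer than
$\tau$ elements. By Lemma~\ref{lem:component}, for large $R$ more than half of
$U$ was removed. Thus $|U'|\ge\eta|U|/2C$.
\end{proof}

Put $\ell=3\cdot2^c$. A left-normed commutator of weight $c+1$ has length
$\ell-2$ as a word in its entries.

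\begin{lem}\label{lem:ladder}
Let $M,M'\subseteq V$, and let $P_{-2\ell},\dots,P_{2\ell}$ be sections over a
large set $U$. Suppose that those of even index are $M$-invariant and those of
odd index are $M'$-invariant. Suppose also that for each $g$ the vertices
$P_{-2\ell}(g),\dots,P_{2\ell}(g)$ lie in this order on a geodesic, with
coincidences allowed. Then $M\cup M'$ is small.
\end{lem}

\begin{proof}
Lemma~\ref{lem:recur}, with $\NN=Q$, $W=\B_\ell$ and $\theta$ the identity,
gives $g\in G$ and $t\ge1$ with $\pi(g)\sigma_t(\B_\ell)\subseteq U$. Put
$X=\{v^t:v\in M\cup M'\}$, and let $I_k(h)$ be the oriented segment from
$P_{-k}(h)$ to $P_k(h)$.

Suppose that $k<2\ell$, that $x\in X^{\pm1}$, and that $h,hx\in\pi^{-1}(U)$.
Then $I_{k'}(h)=I_{k'}(hx)$ for one of the values $k'=k,k+1$. Hence
$I_k(h)\subseteq I_{k+1}(hx)$, with matching orientations. Consequently, for
each word $w$ of length at most $\ell$ in $X^{\pm1}$,
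\[ I_k(g)\subseteq I_{k+\ell}(gw)\qquad(0\le k\le\ell), \]
again with matching orientations.

If $w$ represents an element of $F$, then $gw=fg$ with $f=gwg^{-1}\in F$. So
$f^{-1}$ takes the vertex $P_0(g)$ into $I_\ell(g)$, and maps $I_\ell(g)$ into
$I_{2\ell}(g)$ by a translation along the latter segment. For two such elements
it follows that $f_1^{-1}f_2^{-1}P_0(g)=f_2^{-1}f_1^{-1}P_0(g)$. As $F$ acts
freely, $f_1$ and $f_2$ commute. Thus all elements of $F$ of length at most
$\ell$ in $X^{\pm1}$ commute with one another.

The left-normed commutators of weight $c+1$ in $X$ lie in $F$ and normally
generate $\gamma_{c+1}\langle X\rangle$. If they are all trivial, we are done.
Otherwise let $r$ be a nontrivial one, and let $Z$ be its centralizer in $F$,
an infinite cyclic group. The other commutators lie in $Z$, and so does
$xrx^{-1}$ for each $x\in X$. Since $F$ is normal and each nontrivial element
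of $Z$ has centralizer $Z$ in $F$, each $x\in X$ normalizes $Z$. Therefore
$\gamma_{c+1}\langle X\rangle\le Z$, and the squares of the elements of $X$
centralize $Z$. These squares generate a nilpotent group of class at most
$c+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:simplicial}]
Let $\M$ be the set of maximal small subsets, and fix $M_*\in\M$ containing
$S$. Suppose that each element of $V-S$ lies in at least two members of $\M$.
Then $|\M|\ge2$, and if $M\in\M-\{M_*\}$, every $v\in M$ lies in another member
of $\M$.

Choose $M$-invariant sections $P^0_M$ over $Q$ for $M\in\M$, and write
$P_*=P^0_{M_*}$. Starting from the large set $(\B_R)$, we construct
$M$-invariant sections $P^s_M$ for $s=1,2,\dots$, over successively smaller
large sets. Put $P^s_{M_*}=P_*$. For $M\ne M_*$, let $H(g)$ be the smallest
subtree containing the vertices $P^{s-1}_{M'}(g)$ with $M'\ne M$. If $v\in M$,
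then $v\in M'$ for some $M'\ne M$, and $P^{s-1}_{M'}(g)$ lies in both $H(g)$
and $H(gv^a)$. So Lemma~\ref{lem:push} provides $P^s_M$ with
$P^s_M(g)\in H(g)$.

The subtree $H(g)$ is the union of the geodesics from $P_*(g)$ to the vertices
that define it. Hence for all $M\in\M$, including $M_*$, and all $g$,
\[ P^s_M(g)\in[P_*(g),P^{s-1}_{M'}(g)]\quad\text{for some }M'\ne M. \]
Stop at $s=n:=2(2\ell+1)|\M|^2$ and trace this relation backwards. For each $g$
we obtain $M_n,\dots,M_0\in\M$, with consecutive terms different, such that
\[ P^n_{M_n}(g),\ P^{n-1}_{M_{n-1}}(g),\ \dots,\ P^0_{M_0}(g) \]
lie in this order on a geodesic. The sequence $(M_i)$ can be chosen to depend
only on $\pi(g)$, so it is constant over a large subset. Some ordered pair
$(M,M')$ occurs at least $2\ell+1$ times among the pairs $(M_{2i+1},M_{2i})$.
By Lemma~\ref{lem:ladder}, $M\cup M'$ is small. This is impossible, since $M$
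and $M'$ are different maximal small sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Join two elements of $V$ when they form a small pair. Small sets are then
cliques. An element $v$ in a unique maximal small set $M$ has all its neighbors
in $M$. So $v$ is simplicial, and each clique containing $v$ is small.
Proposition~\ref{propn:simplicial}, with $S=\emptyset$, supplies such an
element in every nonempty subfamily of $V$. The theorem follows by induction on
$|V|$.
\end{proof}

\section{Normal poly-freeness implies finite chromatic number}\label{sec:upper}

In the next two lemmas $G$ and $V$ are as in Theorem~\ref{thm:C}, and adjacency
refers to the graph of small pairs.

\begin{lem}\label{lem:dominate}
Let $S\subseteq V$ be small and let $D\subseteq V-S$ be nonempty and connected.
If each element of $S$ has a neighbor in $D$, then $S\cup\{v\}$ is small for
some $v\in D$.
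\end{lem}

\begin{proof}
We may assume that $D$ is minimal with these properties. By
Proposition~\ref{propn:simplicial}, some $v\in D$ lies in a unique maximal
small subset of $S\cup D$. This subset contains all neighbors of $v$ in
$S\cup D$. If $D=\{v\}$, it contains $S$ and we are done. Otherwise $v$ has a
neighbor in $D$, which is adjacent to all the other neighbors of $v$ in
$S\cup D$. Then $D-\{v\}$ contradicts minimality.
\end{proof}

We now adapt the greedy coloring of chordal graphs, with Hirsch length in the
role of clique size.

\begin{lem}\label{lem:color}
Suppose that the elements of $V$ have infinite order and that every nilpotent
subgroup of $G$ has Hirsch length at most $\rho$. Then $V$ can be colored with
$\rho$ colors so that each connected set of one color is small.
\end{lem}

\begin{proof}
Pass to powers so that small sets generate nilpotent groups. For small $S$, let
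$h(S)$ be the Hirsch length of $\langle S\rangle$, and let $\cl(S)$ be the set
of $v\in V$ with a positive power in $\langle S\rangle$. Then $\cl(S)$ is
small, and $\langle S\rangle$ has finite index in the group it generates. So
$\cl(\cl(S))=\cl(S)$. Moreover, if $S\cup\{v\}$ is small and $v\notin\cl(S)$,
then $h(S\cup\{v\})>h(S)$.

We color $V$ one \emph{part} at a time. For a component $D$ of the uncolored
set, let $\partial D$ be the set of colored elements with a neighbor in $D$. We
maintain the condition
\begin{equation}\label{eq:invariant}
\partial D\text{ is small}\quad\text{and}\quad\cl(\partial D)\cap D=\emptyset
\end{equation}
for every such $D$. It holds at the start because $\cl(\emptyset)=\emptyset$.

Given $D$, use Lemma~\ref{lem:dominate} to choose $v\in D$ with
$\partial D\cup\{v\}$ small. Put $Z=\cl(\partial D\cup\{v\})$. The next part is
$Z\cap D$. Each component $D'$ of $D-Z$ has $\partial D'\subseteq Z$, so
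\eqref{eq:invariant} is preserved.

To find a color for this part, choose one element of $\partial D$ from each
earlier part that meets $\partial D$. List them as $x_1,\dots,x_m$ in the order
in which they were colored. The component $D_j$ from which the part of $x_j$
was taken contained both $x_j$ and $D$. Hence
$x_1,\dots,x_{j-1}\in\partial D_j$, and \eqref{eq:invariant} gives
$x_j\notin\cl(\{x_1,\dots,x_{j-1}\})$. Therefore
\[ m\le h(\partial D)<h(\partial D\cup\{v\})\le\rho, \]
and we can give the new part a color that does not occur on $\partial D$.

In the end adjacent parts have different colors, and each part is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:HS}, it remains to show that a normal tower
$1=G_0\le\dots\le G_N=A\g$ forces $\chr(\g)\le\kappa(N,\omega)$. The tower
restricts to the group of each finite induced subgraph. By the theorem of
de Bruijn and Erd\H os \cite{dBE}, a graph is $k$-colorable if its finite
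subgraphs are. So we may assume that $\g$ is finite.

Let $V_j$ be the set of vertices in $G_j-G_{j-1}$. It suffices to color $V_j$
properly with $(j-1)!\min\{j,\omega\}$ colors. For $0\le i\le j$, call a subset
of $V_j$ \emph{$i$-small} if it is small as a family in $G_j/G_i$.

We claim that for $i=j,j-1,\dots,1$ the set $V_j$ has a coloring with $(j-i)!$
colors in which each subset of one color that is connected in $\g$ is
$i$-small. This is trivial for $i=j$. Assume it for some $i\ge2$, and let $W$
be a component of a color class. Suitable powers of the elements of $W$
generate a nilpotent subgroup of $G_j/G_i$, and hence a free-by-nilpotent
subgroup of $G_j/G_{i-1}$. They have infinite order there, since they survive
in the free group $G_j/G_{j-1}$. Nilpotent subgroups of $G_j/G_{i-1}$ have
Hirsch length at most $j-i+1$, and vertices adjacent in $\g$ form small pairs.
So Lemma~\ref{lem:color} divides $W$ into $j-i+1$ sets whose connected subsets
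are $(i-1)$-small. Doing this for each $W$ proves the claim for $i-1$.

Finally, let $W$ be a component of a color class for $i=1$. Suitable powers of
its elements generate a free-by-nilpotent subgroup of $G_j\le A\g$. The small
sets of vertices in $A\g$ are the cliques, so $W$ induces a chordal subgraph of
$\g$ by Theorem~\ref{thm:C}. A clique in $W$ generates a free abelian subgroup
of $G_j$, so it has at most $\min\{j,\omega\}$ vertices. Thus $W$ can be
properly colored with $\min\{j,\omega\}$ colors, as required.
\end{proof}

\section{A lower bound for arbitrary towers}\label{sec:squares}

Let $\Sq(\g)$ be the graph whose vertices are the pairs of nonadjacent vertices
of $\g$. Two pairs are adjacent if they are the diagonals of an induced
$4$-cycle. Call two distinct vertices of $\g$ \emph{twins} if they have the
same neighbors. Twins are never adjacent.

\begin{propn}\label{propn:squares}
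If $A\g$ is poly-free, then $\pfl(A\g)\ge\chr(\Sq(\g))$. If in addition each
vertex of $\g$ has a twin, then $\pfl(A\g)=\npfl(A\g)=\chr(\g)$.
\end{propn}

\begin{proof}
Take any poly-free tower $(G_i)$. Color a pair $x$ by the least $i$ with
$F(x)\cap G_i\ne1$. This intersection embeds in $G_i/G_{i-1}$. It is a
nontrivial subnormal subgroup of the nonabelian free group $F(x)$, so it is
nonabelian. If $x$ and $y$ are adjacent, then $F(x)$ and $F(y)$ commute. Two
nonabelian subgroups of a free group cannot commute, so $x$ and $y$ have
different colors.

For the second statement, send each vertex to a pair consisting of it and a
twin. This map takes edges of $\g$ to edges of $\Sq(\g)$, so
$\chr(\g)\le\chr(\Sq(\g))$. Now apply \eqref{eq:HS}.
\end{proof}

The \emph{double} of a graph is obtained by replacing each vertex with two
twins. Doubling changes neither the clique number nor the chromatic number.

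\section{Constructions attaining the bound}\label{sec:sharp}

A \emph{marked graph} is a nonempty finite graph with a partition of its
vertices into \emph{classes}. Our first lemma is a variant of the pigeonhole
constructions of Zykov \cite{Zyk} and Descartes \cite{Des}, arranged so that
the attaching sets meet few classes.

\begin{lem}\label{lem:stack}
Given marked graphs $Y_1,\dots,Y_m$, there is a marked graph $\g$ that is a
union of induced subgraphs $\Lambda_t$, indexed by the nodes of a finite rooted
tree with depths $1,\dots,m$, such that the following hold.
\begin{enumerate}
\item If $t$ has depth $i$, then $\Lambda_t$ consists of a disjoint union of
copies of $Y_i$, the \emph{blocks} of $t$, and an independent set $S_t$ of
further vertices, each with at most one neighbor in $\Lambda_t$. At the root,
$S_t$ is empty.
\item $\g$ is formed from the disjoint union of the $\Lambda_t$ by identifying,
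for each child $t'$ of each node $t$, the set $S_{t'}$ with a subset of
$\Lambda_t$. This subset consists of isolated vertices from $S_t$ and of
vertices in pairwise different blocks of $t$.
\item The marking of $\g$ induces the given marking on each block. If $t$ has
depth $i$, then $S_t$ meets at most $i-1$ classes, and none of these meets a
block of $t$.
\item $\chr(\g)\ge\chr(Y_1)+\dots+\chr(Y_m)$.
\end{enumerate}
\end{lem}

We call $\g$ the \emph{stack} of $Y_1,\dots,Y_m$. Each of its cliques lies in
some $\Lambda_t$, so $\clq(\g)\le\max\{2,\clq(Y_1),\dots,\clq(Y_m)\}$.

\begin{proof}
Put $b_i=\chr(Y_i)$ and $b=\sum b_i$, and let $q_i$ be the number of classes of
$Y_i$. At depth $i$ the set $S_t$ will be a disjoint union of
$b_1+\dots+b_{i-1}$ \emph{bundles}, each having $a_i$ vertices and lying in one
class. Here $a_{m+1}=1$, and $a_i$ is defined below in terms of $a_{i+1}$.

At a node $t$ of depth $i$, create $2^bq_i$ new classes. For each injection of
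the classes of $Y_i$ into the new classes, take $q_ib^2a_{i+1}+1$ blocks marked
by that injection. Let $a_i$ be $a_{i+1}$ plus the total number of vertices in
all these blocks. Join each block vertex to one vertex of each bundle, never
using a bundle vertex twice. This leaves $a_{i+1}$ isolated vertices in each
bundle.

If $i<m$, give $t$ one child for each choice of a new class and of $b_i$
disjoint $a_{i+1}$-element subsets of it, all of whose elements lie in
different blocks. The bundles of the child are these subsets and the isolated
portions of the bundles of $t$. Properties (1)--(3) are immediate.

Suppose that $\g$ is properly colored with fewer than $b$ colors. Call a node
\emph{good} if each of its bundles has a single color and these colors are all
different. The root is good. The blocks of a good node avoid the colors of its
bundles, so a good node of depth $m$ would require $b$ colors. It therefore
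suffices to find a good child of each good node $t$ of depth $i<m$.

Call a color \emph{frequent} in a new class if it occurs on that class in at
least $ba_{i+1}$ different blocks. Some $q_i$ of the new classes have the same
set $\Omega$ of frequent colors. Fix an injection onto these classes. Fewer
than $q_ib^2a_{i+1}$ of the corresponding blocks use a color outside $\Omega$.
So one of them uses only colors in $\Omega$, and $|\Omega|\ge b_i$. In one of
these classes we can now greedily select $a_{i+1}$ vertices of each of $b_i$
colors from $\Omega$, all in different blocks. This selection defines a good
child.
\end{proof}

Next we describe some quotients of the group of a stack. For each block $B$,
choose a normal subgroup $J_B$ of $AB$ such that all vertices of $B$ have
infinite order in $AB/J_B$. Let $L_t(J)$ and $E(J)$ be the quotients of
$A\Lambda_t$ and $A\g$ by the normal closure of the relevant subgroups $J_B$.
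Comparing presentations shows that $L_t(J)$ is the fundamental group of a tree
of groups $\mathcal G_t$ with the following vertices:
\begin{itemize}
\item a central vertex $o$, with trivial group;
\item for each block $B$, a vertex with group $AB/J_B$, joined to $o$ by an
edge with trivial group;
\item for each isolated $s\in S_t$, a vertex with group $\langle s\rangle$,
joined to $o$ by an edge with trivial group;
\item for each $s\in S_t$ with a neighbor $v$ in a block $B$, a vertex with
group $\langle v,s\rangle\cong\Z^2$, joined to the vertex of $B$ by an edge
with group $\langle v\rangle$.
\end{itemize}
Killing the blocks retracts $L_t(J)$ onto $F(S_t)$. For a child $t'$, the group
$F(S_{t'})$ also embeds in $L_t(J)$, since its generators are elements of
infinite order in different factors of a free product decomposition. Hence
$E(J)$ is the fundamental group of a tree of groups with vertex groups $L_t(J)$
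and edge groups $F(S_t)$. Applying $(*)$ first to $\mathcal G_t$ and then to
this tree gives the following.

\begin{lem}\label{lem:blocks}
If $J$ and $J'$ are two such families, with $J_B\le J'_B$ and $J'_B/J_B$ free
for all $B$, then the maps $L_t(J)\to L_t(J')$ and $E(J)\to E(J')$ have free
kernels. \qed
\end{lem}

Let $Y$ be marked and $r\ge1$. A homomorphism $\alpha:AY\to\Z^r$ is
\emph{generic} if it is constant on each class and any $r$ or fewer classes
have linearly independent images. Say that $Y$ has \emph{type $(n,r)$} if the
kernel of each generic $\alpha:AY\to\Z^r$ has a poly-free tower of length $n$
whose terms are normal in $AY$. For example, a complete graph on at most $r+1$
vertices, with singleton classes, has type $(1,r)$.

The next step multiplies the chromatic number by $r+1$ and adds only one term
to the tower.

\begin{propn}\label{propn:step}
Let $n,r\ge1$. If $Y$ has type $(n,r+1)$, then the stack $\g$ of $r+1$ copies
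of $Y$ has type $(n+1,r)$.
\end{propn}

\begin{proof}
Let $\alpha:A\g\to\Z^r$ be generic. Add a last coordinate to obtain a generic
$\beta:A\g\to\Z^{r+1}$. This is possible because the determinant of any $r+1$
classes is a nonzero linear form in the new coordinates. The restriction of
$\beta$ to a block $B$ is generic. So its kernel has a tower
$1=J^0_B\le\dots\le J^n_B$ with terms normal in $AB$.

Write $L_t=L_t(J^{n-1})$. Let $\Theta$ be the fundamental group of the tree of
abelian groups with vertex groups $\beta(L_t)$ and edge groups $\beta(F(S_t))$.
Then $\alpha$ factors as a composition of $n+1$ maps
\[ A\g=E(J^0)\to\dots\to E(J^{n-1})\to\Theta\to\Z^r, \]
all but the last of which are onto. It suffices to show that each has free
kernel. For the first $n-1$ this is Lemma~\ref{lem:blocks}. The last map has
cyclic kernel on each vertex group. It is injective on each edge group, since
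$S_t$ meets at most $r$ classes. So $(*)$ applies to it.

Let $K$ be the kernel of $E(J^{n-1})\to\Theta$, and let $K_t$ be the kernel of
$\beta$ on $L_t$. The quotient by $K$ of the Bass--Serre tree of $E(J^{n-1})$
is the Bass--Serre tree of $\Theta$. Thus $K$ is the fundamental group of a
\emph{tree} of groups, whose vertex groups are conjugates of the $K_t$ and
whose edge groups are conjugates of the $K_t\cap F(S_t)$. As $K_t$ is normal in
$L_t$, the freeness of $K$ follows from this claim:
\begin{quote}
$K_t$ is free, and $K':=K_t\cap F(S)$ is a free factor of $K_t$ if $S=S_t$ or
if $S=S_{t'}$ for a child $t'$ of $t$.
\end{quote}

Let $T$ be the Bass--Serre tree of $\mathcal G_t$, with the underlying tree of
$\mathcal G_t$ as fundamental domain. The map $\beta$ is injective on the
groups $\langle v\rangle$, $\langle s\rangle$ and $\langle v,s\rangle$. On a
block group its kernel is the free group $J^n_B/J^{n-1}_B$. So $K_t$ acts on
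$T$ as in Lemma~\ref{lem:tree}, and is free.

Let $D$ be the whole fundamental domain if $S=S_t$, and the union of its edges
at $o$ if $S=S_{t'}$. In both cases the following hold.
\begin{enumerate}
\item[(a)] Each $s\in S$ fixes a vertex of $D$.
\item[(b)] The stabilizer in $F(S)$ of a vertex of $D$ is trivial or is
$\langle s\rangle$ for some $s\in S$.
\item[(c)] If $C_e$ is the group of an edge $e$ of $D$, then
$\beta(C_e)\cap\beta(F(S))=0$.
\end{enumerate}
Statement (a) is clear. For (b), use the retraction onto $F(S_t)$ in the first
case. In the second case use the retractions onto the free factors given by the
branches of $\mathcal G_t$ at $o$, each of which contains at most one element
of $S$. For (c), the only nontrivial groups are the groups $\langle v\rangle$
in the first case. The class of $v$ is not among the at most $r$ classes
meeting $S_t$, so (c) follows from the genericity of $\beta$.

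By (a), $T'=F(S)\cdot D$ is a subtree. By (b), $K'$ acts freely on it. Suppose
that $k\in K_t$ takes $fe$ to $f'e$, where $f,f'\in F(S)$ and $e$ is an edge of
$D$. Then $f'^{-1}kf\in C_e$, so $\beta(f)=\beta(f')$ by (c). Hence $f'f^{-1}$
is an element of $K'$ taking $fe$ to $f'e$. The claim now follows from
Lemma~\ref{lem:tree}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X_1$ be a single vertex. For $j\ge2$, start with the complete graph on
$\min\{j,\omega\}$ vertices, which has type $(1,j-1)$. Apply
Proposition~\ref{propn:step} successively with $r=j-2,\dots,1$. The result is a
graph $X_j$ of type $(j-1,1)$ with
\[ \clq(X_j)\le\omega,\qquad\chr(X_j)\ge(j-1)!\min\{j,\omega\}. \]
The map $AX_j\to\Z$ sending every vertex to $1$ is generic. So for each $j\ge1$
the group $AX_j$ has a normal tower of length $j$ whose term of index $j-1$ is
the kernel of this map.

Let $\Delta$ be the stack of $X_N,X_{N-1},\dots,X_1$, in that order. Then
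$\clq(\Delta)\le\omega$ and $\chr(\Delta)\ge\kappa(N,\omega)$. We show that
$G=A\Delta$ has a normal tower of length $N$.

For a block $B\cong X_j$, denote the tower above by $(J^i_B)$, and put
$J^i_B=AB$ for $i>j$. Let $G_i$ be the normal closure in $G$ of all the
$J^i_B$. Thus $G_0=1$ and $G_N=G$. In $G/G_i$ the blocks of depth greater than
$N-i$ are killed, while the vertices of the other blocks retain infinite order.
So $G/G_i$ is the fundamental group of the tree of groups $L_t(J^i)$, with $t$
ranging over the nodes of depth at most $N-i$.

We apply $(*)$ to $G/G_{i-1}\to G/G_i$. This map is injective on the edge
groups $F(S_t)$, since each lies in a vertex group of $G/G_i$. On a vertex
group of depth at most $N-i$ it has free kernel by Lemma~\ref{lem:blocks}. At a
node $t$ of depth $N-i+1$, each block has been collapsed to $\Z$, with all its
vertices sent to the generator. Hence $L_t(J^{i-1})$ is a free product of
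groups $\Z\times F(S')$ with $S'\subseteq S_t$, one for each block, and of
groups $\langle s\rangle$, one for each isolated $s\in S_t$. The map kills the
block factors $\Z$ and is injective on $F(S_t)$, so its kernel on
$L_t(J^{i-1})$ is free by $(*)$. Therefore $G_i/G_{i-1}$ is free, and
$\npfl(A\Delta)\le N$.

Deleting a vertex lowers the chromatic number by at most one, so $\Delta$ has
an induced subgraph $\g_1$ with $\chr(\g_1)=k$. Likewise, the stack of $N$
single vertices contains a triangle-free graph of chromatic number $N$. Let
$\g_2$ be the double of that graph, so that $\pfl(A\g_2)=\npfl(A\g_2)=N$ by
Proposition~\ref{propn:squares}. Let $\g$ be the disjoint union of $\g_1$,
$\g_2$ and a complete graph on $\omega$ vertices. Then $\clq(\g)=\omega$ and
$\chr(\g)=k$, and by \eqref{eq:freeprod}
\[ N=\pfl(A\g_2)\le\pfl(A\g)\le\npfl(A\g)\le N. \qedhere \]
\end{proof}

The first two cases illustrate the construction. For $N=2$, the graph $\Delta$
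is a disjoint union of edges together with an independent set of vertices, each
joined to endpoints of two different edges. It has the doubly breakable cycle
property of \cite{HS} and chromatic number $3$.

For $N=\omega=3$, the graph $X_3$ is a stack of two triangles and needs $6$
colors. Its tower comes from the maps $AX_3\to\Theta\to\Z\to1$, where $\Theta$
is the fundamental group of a tree of groups $\Z^2$ amalgamated along cyclic
subgroups. Stacking $X_3$ with an edge and a vertex gives a graph of chromatic
number $6+2+1=9$ whose group has poly-free length $3$.

\end{document}
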